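\documentclass[12pt]{article}
\usepackage{amsmath, amssymb, amsthm}
\usepackage[margin=1in]{geometry}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem*{mainthm}{Theorem \ref{Main}}
\newtheorem*{orderthm}{Theorem \ref{OrderPlusChi}}
\theoremstyle{remark}
\newtheorem*{question}{Question}

\newcommand{\claim}[2]{\medskip\noindent{\bf Claim #1.}~{\it #2}~~}
\newcommand{\ceil}[1]{\left\lceil#1\right\rceil}

\title{List coloring claw-free graphs with $2\omega$ colors}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We show that every connected claw-free graph $G$ with three pairwise nonadjacent vertices is $2\omega(G)$-choosable. Chudnovsky and Seymour proved this with one family of possible exceptions, built from the Schl\"afli graph. We settle that remaining case.
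\end{abstract}

\section{Introduction}

In 1949, Shannon bounded the chromatic number of a line graph by a constant multiple of its clique number.

\begin{thm}[Shannon \cite{Shannon}]
Every line graph of a multigraph satisfies $\chi \le \frac32\omega$.
\end{thm}

Borodin, Kostochka, and Woodall \cite{BKW} proved the same bound for the list chromatic number $\chi_l$, and Chudnovsky and Ovetsky \cite{CO} extended the bound on $\chi$ to quasi-line graphs. No linear bound holds for all claw-free graphs, since these include the complements of triangle-free graphs. Using their structure theorem, Chudnovsky and Seymour showed that among connected graphs there is no other obstacle.

\begin{thm}[Chudnovsky and Seymour \cite{CS}]\label{CSChi}
Every connected claw-free graph with $\alpha \ge 3$ satisfies $\chi \le 2\omega$.
\end{thm}

They also proved a list version, but had to exclude one family. Call a graph a \emph{Schl\"afli thickening} if it is obtained from an induced subgraph of the Schl\"afli graph by replicating vertices, that is, by repeatedly adding a vertex with the same closed neighborhood as an existing one.

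\begin{thm}[Chudnovsky and Seymour \cite{CS}]\label{CSList}
Every connected claw-free graph with $\alpha \ge 3$ that is not a Schl\"afli thickening satisfies $\chi_l \le 2\omega$.
\end{thm}

Whether the exception is needed was left open in \cite{CS}. Esperet, Gy\'arf\'as, and Maffray \cite{EGM} later showed that claw-free graphs are $4$-choosable when $\omega \le 3$ and $7$-choosable when $\omega \le 4$, so it is not needed for these clique numbers. The conjecture of Gravier and Maffray \cite{GM} that $\chi_l=\chi$ for claw-free graphs predicts that it is never needed. We confirm this prediction.

\begin{mainthm}
Every connected claw-free graph with $\alpha \ge 3$ satisfies $\chi_l \le 2\omega$.
\end{mainthm}

The constant $2$ cannot be lowered, even for ordinary coloring \cite{CS}. From Theorem \ref{Main} we deduce that every claw-free graph satisfies $\chi_l \le \max\{\chi,2\omega\}$. We also deduce that, for each $k\ge 7$, the parameters $\chi$ and $\chi_l$ have the same maximum over claw-free graphs with $\omega\le k$.

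To see the difficulty with Schl\"afli thickenings, replace each of the $27$ vertices of the Schl\"afli graph by a clique on $t$ vertices. The resulting graph $S_t$ has $\omega=6t$ and is $(17t-1)$-regular, so lists of size $2\omega$ are much too short for a greedy coloring. On the other hand, $S_t$ has few vertices. We exploit this through the following inequality, which is the new ingredient in our proof.

\begin{orderthm}
Every Schl\"afli thickening $G$ satisfies $|G|+\chi(G)\le 6\omega(G)$.
\end{orderthm}

Equality holds for every $S_t$, because $|S_t|=27t$ and $\alpha(S_t)=3$.

We do not know whether the constant $2$ is optimal for Schl\"afli thickenings themselves. The neighborhood of a vertex in the Schl\"afli graph has $16$ vertices, independence number $2$, and clique number $5$. Replacing just these $16$ vertices by cliques on $t$ vertices gives a connected graph with $\alpha=3$, $\chi\ge 8t$, and $\omega\le 5t+1$. So the answer to the next question lies between $\frac85$ and $2$.

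\begin{question}
What is the least $c$ such that Schl\"afli thickenings satisfy $\chi_l\le (c+o(1))\omega$ as $\omega\to\infty$?
\end{question}

Section \ref{Tools} states the known results that we use. One of them, due to Noel, West, Wu, and Zhu, bounds $\chi_l(G)$ in terms of $|G|+\chi(G)$. In Section \ref{Schlafli} we view a Schl\"afli thickening as three line graphs of bipartite multigraphs. Coloring these separately can take too many colors, so we let them share some, and Egerv\'ary's theorem tells us how many to share. Comparing the result with eighteen particular cliques proves Theorem \ref{OrderPlusChi}. Section \ref{ClawFree} contains the proof of Theorem \ref{Main} and its corollaries.

Graphs are finite and simple, while multigraphs may have parallel edges but no loops. We write $|G|$ for the number of vertices of $G$, and $\alpha(G)$ and $\omega(G)$ for its independence number and clique number. A graph is \emph{claw-free} if it has no induced $K_{1,3}$. It is \emph{$k$-choosable} if, whenever each vertex is given a list of $k$ colors, there is a proper coloring in which each vertex gets a color from its list. The least such $k$ is $\chi_l$.

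\section{Coloring and matching lemmas}\label{Tools}

Our only list coloring tool is the following common extension of Kierstead's bound for complete multipartite graphs with parts of size three \cite{Kierstead} and of the theorem of Noel, Reed, and Wu \cite{NRW} that settled Ohba's conjecture.

\begin{lem}[Noel, West, Wu, and Zhu \cite{NWWZ}]\label{BeyondOhba}
Every graph $G$ satisfies
\[
\chi_l(G)\le \max\left\{\chi(G),\ \ceil{\frac{|G|+\chi(G)-1}{3}}\right\}.
\]
\end{lem}

We also need two classical facts about bipartite graphs.

\begin{lem}[K\H{o}nig \cite{Konig}]\label{KonigLemma}
The edges of a bipartite multigraph with maximum degree at most $k$ can be partitioned into at most $k$ matchings.
\end{lem}

\begin{lem}[Egerv\'ary \cite{Egervary}]\label{EgervaryLemma}
Let $I$ and $U$ be finite sets with $|I|\le |U|$, and let $w(i,u)$ be a nonnegative integer for all $i\in I$ and $u\in U$. Let $\mu$ be the maximum of $\sum_{i\in I}w(i,\pi(i))$ over all injections $\pi\colon I\to U$. Then there are nonnegative integers $y_i$ for $i\in I$ and $z_u$ for $u\in U$ such that
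\[
\sum_{i\in I}y_i+\sum_{u\in U}z_u=\mu
\qquad\text{and}\qquad
y_i+z_u\ge w(i,u)\quad\text{for all $i\in I$, $u\in U$.}
\]
\end{lem}

\section{Schl\"afli thickenings}\label{Schlafli}

The \emph{Schl\"afli graph} is the complement of the strongly regular graph with parameters $(27,10,1,5)$, which is unique by a theorem of Seidel \cite{Seidel}. We use its classical description by three $3\times 3$ grids, which comes from Steiner's partition of the $27$ lines on a cubic surface into three sets of nine.

Let $U_0,U_1,U_2$ be the parts of $K_{3,3,3}$, with subscripts taken modulo $3$, and put $U=U_0\cup U_1\cup U_2$. The nine edges between $U_i$ and $U_{i+1}$ form \emph{layer $i$}. Define a graph $S$ whose vertices are the $27$ edges of $K_{3,3,3}$ by these rules:
\begin{enumerate}
\item[(a)] two edges in the same layer are adjacent in $S$ if and only if they share an end;
\item[(b)] two edges in different layers are adjacent in $S$ if and only if they share no end.
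\end{enumerate}
For completeness, we check that this is the right graph.

\begin{lem}\label{Model}
The graph $S$ is the Schl\"afli graph.
\end{lem}
\begin{proof}
Call a set of three edges of $K_{3,3,3}$ a \emph{triad} if it is a triangle or a perfect matching of one layer. Triads are independent in $S$, and any two nonadjacent vertices of $S$ lie in exactly one triad. Each edge lies in five triads, namely three triangles and two matchings. Hence $\overline{S}$ is $10$-regular.

Let $T$ be a triad and let $e$ be an edge not in $T$. We show that $e$ is nonadjacent in $S$ to exactly one member of $T$. First suppose that $T$ is a matching. If $e$ is in the same layer, then $e$ is disjoint from exactly one member of $T$. If $e$ is in another layer, then $e$ shares an end with exactly one member of $T$. Now suppose that $T$ is a triangle $u_0u_1u_2$ with $u_i\in U_i$. By symmetry, we may assume that $e$ is in layer $0$. If $e$ contains neither $u_0$ nor $u_1$, then its only nonneighbor in $T$ is $u_0u_1$. Otherwise $e$ contains $u_j$ for exactly one $j\in\{0,1\}$, and its only nonneighbor in $T$ is $u_ju_2$.

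It follows that two adjacent vertices of $\overline{S}$ have just one common neighbor, the third member of their triad. Two nonadjacent vertices $e,f$ of $\overline{S}$ have five common neighbors, one in each triad containing $e$. Thus $\overline{S}$ is strongly regular with parameters $(27,10,1,5)$.
\end{proof}

For the rest of this section, fix a Schl\"afli thickening $G$. Deleting a vertex of $S$ corresponds to deleting an edge of $K_{3,3,3}$, and replicating a vertex corresponds to adding a parallel edge. So by Lemma \ref{Model} there is a tripartite multigraph $H$ with parts $U_0,U_1,U_2$ such that $V(G)=E(H)$ and adjacency in $G$ is given by (a) and (b).

Let $H_i$ be the bipartite multigraph formed by the edges of $H$ in layer $i$. For $u\in U$, write $d(u)$ for the degree of $u$ in $H$ and $d_i(u)$ for the number of edges of $H_i$ at $u$. In particular, $d_i(u)=0$ when $u\in U_{i+2}$.

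By Lemma \ref{KonigLemma}, $\chi(G)$ is at most the sum of the maximum degrees of $H_0$, $H_1$, and $H_2$. We need a refinement in which the three degrees are taken at different vertices.

\begin{lem}\label{ThreeStars}
There are distinct $u_0,u_1,u_2\in U$ such that $\chi(G)\le d_0(u_0)+d_1(u_1)+d_2(u_2)$.
\end{lem}
\begin{proof}
Let $\mu$ be the maximum of $d_0(u_0)+d_1(u_1)+d_2(u_2)$ over all distinct $u_0,u_1,u_2\in U$. Apply Lemma \ref{EgervaryLemma} with $I=\{0,1,2\}$ and $w(i,u)=d_i(u)$ to get the integers $y_i$ and $z_u$. We color $G$ in two stages.

In the first stage, go through the vertices $u\in U$ in any order, and do the following $z_u$ times. From each layer that still has an uncolored edge at $u$, choose one such edge, and give the chosen edges a single new color. These edges lie in different layers and share the end $u$, so by (b) they are independent in $G$.

After this stage, the number of uncolored edges of $H_i$ at any vertex $u$ is at most $\max\{0,d_i(u)-z_u\}\le y_i$. By Lemma \ref{KonigLemma}, the uncolored edges of $H_i$ can be partitioned into at most $y_i$ matchings, and by (a) each of these is independent in $G$. In the second stage, we give each such matching its own new color. In all we use at most $\sum_u z_u+\sum_i y_i=\mu$ colors.
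\end{proof}

\begin{thm}\label{OrderPlusChi}
Every Schl\"afli thickening $G$ satisfies $|G|+\chi(G)\le 6\omega(G)$.
\end{thm}
\begin{proof}
Put $n=|G|$, $\omega=\omega(G)$, and $n_i=|E(H_i)|$, so that $n=n_0+n_1+n_2$. For $u\in U$, let $u'$ and $u''$ be the other two vertices in the part containing $u$, and define
\[
s(u)=2\omega-d(u')-d(u'').
\]

\claim{1}{If $v$ and $w$ are distinct vertices in one part, and $i$ and $j$ are the two layers meeting that part, then $d_i(v)+d_j(w)\le\omega$.}
By (a), the edges of $H_i$ at $v$ form a clique in $G$, as do the edges of $H_j$ at $w$. An edge of the first kind and an edge of the second kind share no end, since $v\ne w$ and their other ends lie in different parts. So by (b) the union of these two cliques is a clique.

\claim{2}{We have $s(u)\ge 0$ for all $u\in U$, and $\sum_{u\in U}s(u)=18\omega-4n$.}
Let $i$ and $j$ be the layers meeting the part that contains $u$. By Claim 1,
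\[
d(u')+d(u'')=\bigl(d_i(u')+d_j(u'')\bigr)+\bigl(d_i(u'')+d_j(u')\bigr)\le 2\omega,
\]
so $s(u)\ge0$. When we add the nine values $s(u)$, the degree of each vertex is subtracted twice. These degrees sum to $2n$, which gives the stated total.

\claim{3}{We have $3d_i(u)\le n_i+s(u)$ for every layer $i$ and every $u\in U$.}
If layer $i$ does not meet the part containing $u$, then $d_i(u)=0$ and we are done by Claim 2. Otherwise, let $j$ be the other layer meeting that part. Every edge of $H_i$ has exactly one end in $\{u,u',u''\}$, so $n_i=d_i(u)+d_i(u')+d_i(u'')$. Therefore
\[
n_i+s(u)=d_i(u)+\bigl(\omega-d_j(u')\bigr)+\bigl(\omega-d_j(u'')\bigr).
\]
By Claim 1, each of the last two terms is at least $d_i(u)$.

\claim{4}{We have $n+\chi(G)\le 6\omega$.}
Take $u_0,u_1,u_2$ from Lemma \ref{ThreeStars}. Because they are distinct, Claim 2 gives $s(u_0)+s(u_1)+s(u_2)\le 18\omega-4n$. Now by Claim 3,
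\[
3\chi(G)\le \sum_{i=0}^{2}3d_i(u_i)\le \sum_{i=0}^{2}\bigl(n_i+s(u_i)\bigr)\le n+(18\omega-4n)=18\omega-3n.
\]
Dividing by $3$ proves the claim, and hence the theorem.
\end{proof}

\section{Claw-free graphs}\label{ClawFree}

We can now remove the exception from Theorem \ref{CSList}.

\begin{thm}\label{Main}
Every connected claw-free graph with $\alpha \ge 3$ satisfies $\chi_l \le 2\omega$.
\end{thm}
\begin{proof}
Let $G$ be such a graph. By Theorem \ref{CSList}, we may assume that $G$ is a Schl\"afli thickening. Theorem \ref{CSChi} gives $\chi(G)\le 2\omega(G)$, and Theorem \ref{OrderPlusChi} gives
\[
\ceil{\frac{|G|+\chi(G)-1}{3}}\le\ceil{\frac{6\omega(G)-1}{3}}=2\omega(G).
\]
Hence $\chi_l(G)\le 2\omega(G)$ by Lemma \ref{BeyondOhba}.
\end{proof}

\begin{cor}\label{AllClawFree}
Every claw-free graph satisfies $\chi_l\le\max\{\chi,2\omega\}$.
\end{cor}
\begin{proof}
It suffices to consider a connected claw-free graph $G$. If $\alpha(G)\ge3$, we apply Theorem \ref{Main}. Otherwise $|G|\le 2\chi(G)$, and Lemma \ref{BeyondOhba} gives $\chi_l(G)=\chi(G)$.
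\end{proof}

Let $f(k)$ and $f_l(k)$ be the maxima of $\chi$ and $\chi_l$ over all claw-free graphs with $\omega\le k$. Both are finite, since by Ramsey's theorem these graphs have bounded maximum degree.

\begin{cor}
For every $k\ge 7$ we have $f_l(k)=f(k)$.
\end{cor}
\begin{proof}
Corollary \ref{AllClawFree} gives $f(k)\le f_l(k)\le\max\{f(k),2k\}$, so it is enough to show that $f(k)\ge 2k$. Let $g(k)$ be the largest chromatic number of a graph with $\alpha\le2$ and $\omega\le k$. Such graphs are claw-free, so $f(k)\ge g(k)$. Taking joins shows that $g(a+b)\ge g(a)+g(b)$.

Color classes in these graphs have size at most $2$, so $g(k)\ge\ceil{(R(3,k+1)-1)/2}$, where $R$ denotes the Ramsey number. It is known that $R(3,3)=6$ and $R(3,5)=14$ \cite{GG}, and that $R(3,8)\ge 28$ and $R(3,9)=36$ \cite{GR}. Thus
\[
g(1)=1,\qquad g(2)\ge 3,\qquad g(4)\ge 7,\qquad g(7)\ge 14,\qquad g(8)\ge 18.
\]
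The first three values give $g(j)\ge 2j-2$ for $1\le j\le 5$, and hence $g(8+j)\ge 2(8+j)$ for these $j$. So $g(k)\ge 2k$ for $7\le k\le 13$. For larger $k$ the same bound follows by induction, since $g(k)\ge g(k-7)+g(7)$.
\end{proof}

\end{document}
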